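# A short proof of the self-normalized Cramér-type moderate deviation theorem for the Euler–Maruyama scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Tan and Xu proved a central limit theorem and a self-normalized Cramér-type moderate deviation theorem for time averages of the Euler–Maruyama scheme. We give a short, self-contained proof of both under the same hypotheses, with a slightly better error term. It uses only two bounded derivatives of the solution of the Poisson equation and has a single remainder term. It needs no mixing estimate for the scheme and no martingale limit theorem.

## 1. Introduction

### The theorem

Let $\sigma$ be an invertible $d\times d$ matrix. Let $g:\mathbb R^d\to\mathbb R^d$ be twice differentiable with bounded second derivative. Assume that for some $L,K_1>0$ and $K_2\ge0$,
$$
|g(y)-g(y')|\le L|y-y'|,\qquad \langle g(y)-g(y'),y-y'\rangle\le -K_1|y-y'|^2+K_2 . \tag{1}
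$$
Consider the diffusion and its Euler–Maruyama scheme
$$
dX_t=g(X_t)\,dt+\sigma\,dB_t,\qquad \theta_{k+1}=\theta_k+\eta g(\theta_k)+\sqrt\eta\,\sigma\xi_{k+1},
$$
where the $\xi_k$ are i.i.d. standard normal vectors independent of $\theta_0$. Their invariant laws are $\pi$ and $\pi_\eta$. Write $P_t$ for the semigroup of $X$ and $\mathcal A=\langle g,\nabla\rangle+\frac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2)$ for its generator. With $m=\lfloor\eta^{-2}\rfloor$ and $\hat f=f-\pi(f)$, put
$$
\Pi_\eta(f)=\frac1m\sum_{k=0}^{m-1}f(\theta_k),\qquad S_f=\eta^{-1/2}\,\Pi_\eta(\hat f),\qquad \varphi_f=-\int_0^\infty P_t\hat f\,dt .
$$
Lemma 1 below shows that $\varphi_f$ solves the Poisson (or Stein) equation $\mathcal A\varphi_f=\hat f$.

Fix $h\in C_b^2$, meaning that $h$ and its first two derivatives are continuous and bounded. Set
$$
q=|\sigma^{\mathsf T}\nabla\varphi_h|^2,\qquad v=\pi(q),\qquad Y_\eta=\Pi_\eta(q),\qquad W_\eta=S_h/\sqrt{Y_\eta}.
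$$
On $\{Y_\eta=0\}$, define $W_\eta$ arbitrarily. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

**Theorem.** *Let $\theta_0$ be a fixed point of $\mathbb R^d$, or let $\theta_0\sim\pi_\eta$.*

*(a) As $\eta\to0$, $S_h$ converges in law to $N(0,v)$.*

*(b) If $h$ is not constant, then $v>0$, and for all small $\eta$ and all $0\le x\le\eta^{-1/6}$,*
$$
\left|\frac{\mathbb P(W_\eta\ge x)}{\bar\Phi(x)}-1\right|\le C(1+x)\,\eta^{1/4}\Big(x^2+\log\frac1\eta\Big)^{1/4}\le C'(1+x)\,\eta^{1/6}.
$$

For constant $h$, the statistic $W_\eta$ is $0/0$, so this case must be excluded from (b).

Throughout, $\eta$ is small and $C$ may change from line to line. The constants and the threshold for $\eta$ depend only on $d,\sigma,L,K_1,K_2,|g(0)|,\|\nabla^2g\|_\infty,\|h\|_{C_b^2}$, on the starting point if it is fixed, and in (b) on $v$.

### Previous results

The main results of Lu, Tan and Xu [1, Theorems 2.4 and 2.5] are part (a), and part (b) with error $O((1+x)\eta^{1/6})$ for $\theta_0\sim\pi_\eta$ and $c\eta^{1/6}\le x=o(\eta^{-1/6})$. Their proof uses four bounded derivatives of $\varphi_h$ and a Taylor expansion with six remainder terms. It also uses a concentration inequality for Markov chains, a time change, and McLeish's central limit theorem.

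Fan, Hu and Xu [2] state a sharper estimate, with relative error tending to zero for $x=o(\eta^{-1/4})$. They import three lemmas and the six-term expansion from [1], estimate the remainders again, and apply a general Cramér-type theorem for martingales [3]. Related results have since been obtained for stochastic gradient Langevin dynamics [4] and for the Milstein scheme [5].

The proofs in [1] and [2] are the only ones I know of the theorem of [1]. The larger range stated in [2] is not claimed here; see also Remark 1.

### What is new

The contribution is the proof, which makes four simplifications.

1. **Two derivatives suffice.** Both derivative bounds follow from one estimate of a mean coupling time.
2. **There is one remainder.** Using the Poisson equation inside each Euler step removes all third and fourth derivatives from the error. A one-step exponential moment then replaces the six tail estimates and their truncations.
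3. **The same lemma controls the normalizer.** We apply it to $q$ as well as to $h$, so no mixing or concentration theorem for the chain is needed.
4. **The Gaussian comparison is direct.** We split the time-changed Brownian motion at a deterministic time just before $Y_\eta$. The error is then dominated by a variable independent of the Gaussian main term.

As by-products, (b) has a smaller error than in [1], holds down to $x=0$, and allows a fixed starting point.

The individual tools are known. Poisson equations for numerical time averages appear in [6], and Itô's formula along an Euler step is standard in weak error analysis [7]. Reflection coupling is due to Lindvall and Rogers [8]; for its use with a concave function of the distance, see [9]. The time change, and the Poisson equation for $q$, are used in [1], the latter to bound $\pi_\eta(q)-\pi(q)$.

### Standard facts

Besides basic stochastic calculus, we use two textbook theorems.

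**(E)** If $g$ and $F$ have locally Lipschitz first derivatives, then on any ball the equation $\mathcal Au=F$ with continuous boundary data has a solution that is $C^3$ inside and continuous up to the boundary [10, Theorems 6.13 and 6.17].

**(T)** A continuous martingale $N$ with $N_0=0$ can be written as $N_s=\beta(\langle N\rangle_s)$, where $\beta$ is a standard Brownian motion on a possibly enlarged probability space [11, Chapter V, Theorems 1.6 and 1.7].

We also recall why $\pi$ and $\pi_\eta$ are well defined. By (1) and Young's inequality, for small $\eta\ge0$,
$$
2\langle y,g(y)\rangle+\eta|g(y)|^2\le C-K_1|y|^2. \tag{2}
$$
Hence, from a fixed starting point, both processes have second moments bounded in time. The Krylov–Bogolyubov argument gives invariant laws with finite second moments. The transition laws are equivalent to Lebesgue measure (by Girsanov's theorem for $X$), so the invariant laws are unique and have full support.

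## 2. The Poisson equation

Let $\mathcal F$ be the class of $f\in C^2(\mathbb R^d)$ such that $f$ and $\nabla f$ are bounded.

**Lemma 1.** *For $f\in\mathcal F$, the function $\varphi=\varphi_f$ is well defined, is $C^3$, and solves $\mathcal A\varphi=\hat f$. Its first and second derivatives are bounded. In particular, $q\in\mathcal F$.*

*Proof.* **Coupling.** Start $X$ at $y$ and a copy $X'$ at $y'\ne y$. Until they meet, at time $\tau$, drive $X'$ by the reflected Brownian motion $\int(I-2e_te_t^{\mathsf T})\,dB_t$, where $e_t$ is the unit vector along $\sigma^{-1}(X_t-X_t')$. Afterwards let $X'=X$.

Before $\tau$, the noise in $X-X'$ is parallel to $X-X'$. So the distance $r_t=|X_t-X'_t|$ has no Itô correction:
$$
dr_t=\mu_t\,dt+\nu_t\langle e_t,dB_t\rangle,\qquad \mu_t\le\min\Big(Lr_t,\,-K_1r_t+\frac{K_2}{r_t}\Big),\qquad \nu_t=2|\sigma e_t|\ge\nu:=\frac2{\|\sigma^{-1}\|}.
$$
Choose $r_0>0$ with $-K_1r_0+K_2/r_0\le-1$. Then $\mu_t\le Lr_0$ always, and $\mu_t\le-1$ when $r_t\ge r_0$. Define
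$$
\psi(r)=r+\alpha(1-e^{-\lambda r}),\qquad\text{where}\quad \tfrac12\nu^2\lambda=\alpha\lambda e^{-\lambda r_0}=Lr_0+1 .
$$
The drift of $\psi(r_t)$ is
$$
\mu_t+\alpha\lambda e^{-\lambda r_t}\big(\mu_t-\tfrac12\nu_t^2\lambda\big)\le\mu_t-\alpha\lambda e^{-\lambda r_t}\le-1 .
$$
Since $\psi\ge0$, localization and optional stopping give $\mathbb E\tau\le\psi(|y-y'|)\le C|y-y'|$. Therefore, for every bounded measurable $F$,
$$
\int_0^\infty|P_tF(y)-P_tF(y')|\,dt\le2\|F\|_\infty\,\mathbb E\tau\le C\|F\|_\infty|y-y'|. \tag{3}
$$

**First derivative.** Take $F=f$ in (3). Integrating in $y'$ against $\pi$ gives $\int_0^\infty|P_t\hat f(y)|\,dt\le C(1+|y|)$, so $\varphi$ is well defined. By (3) it is Lipschitz.

**The equation.** By the Markov property, $\varphi(X_t)-\int_0^t\hat f(X_s)\,ds$ is a martingale. On a ball, use (E) to solve $\mathcal Au=\hat f$ with boundary data $\varphi$. Optional stopping at the exit time $\rho$ shows that $u(y)$ and $\varphi(y)$ both equal $\mathbb E_y[\varphi(X_\rho)-\int_0^\rho\hat f(X_s)\,ds]$. Hence $\varphi\in C^3$ and $\mathcal A\varphi=\hat f$.

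**Second derivative.** Now let $u=\partial_i\varphi$. Both $u$ and $\mathcal Au=\partial_if-\langle\partial_ig,\nabla\varphi\rangle$ are bounded, so Dynkin's formula gives $u=P_tu-\int_0^tP_s\mathcal Au\,ds$. By (3),
$$
|u(y)-u(y')|\le2\|u\|_\infty\,\mathbb P(\tau>t)+C\|\mathcal Au\|_\infty|y-y'| .
$$
Letting $t\to\infty$ shows that $u$ is Lipschitz. ∎

## 3. Martingale approximation

**Lemma 2.** *With $\gamma=K_1/(4\|\sigma\|^2)$, we have $\sup_k\mathbb Ee^{\gamma|\theta_k|^2}\le C$.*

*Proof.* Let $Q$ be the transition operator of the scheme. Put $V(y)=e^{\gamma|y|^2}$ and $a=K_1\eta/2=2\gamma\eta\|\sigma\|^2$. By (2), $|y+\eta g(y)|^2\le(1-a)^2|y|^2+Ca$. Computing the Gaussian integral in an eigenbasis of $\sigma\sigma^{\mathsf T}$ gives
$$
QV(y)\le(1-a)^{-d/2}\exp\frac{\gamma|y+\eta g(y)|^2}{1-a}\le e^{Ca}\,V(y)^{1-a}.
$$
By Jensen's inequality and induction, $Q^kV\le e^CV^{(1-a)^k}$. This settles the case of a fixed starting point.

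For the stationary case, invariance gives $\pi_\eta(V\wedge n)\le\pi_\eta\big((e^CV^{(1-a)^k})\wedge n\big)$. Let $k\to\infty$ and then $n\to\infty$ to get $\pi_\eta(V)\le e^C$. ∎

For $f\in\mathcal F$, define
$$
M_f=-\frac1{\sqrt m}\sum_{k=0}^{m-1}\langle\sigma^{\mathsf T}\nabla\varphi_f(\theta_k),\xi_{k+1}\rangle .
$$

**Lemma 3.** *Let $f\in\mathcal F$ and $b=\eta^{-1/2}$. For all $p\ge1$,*
$$
\mathbb P\big(|S_f-M_f|>C\sqrt\eta\,(b+p)\big)\le Ce^{-p}.
$$
*If $\nabla^2f$ is bounded, the same holds with $b=1$. Here $C$ may depend on the assumed bounds for $f$ and its derivatives.*

*Proof.* Write $\varphi=\varphi_f$ and define the one-step error
$$
D_k=\varphi(\theta_{k+1})-\varphi(\theta_k)-\eta\hat f(\theta_k)-\sqrt\eta\,\langle\nabla\varphi(\theta_k),\sigma\xi_{k+1}\rangle .
$$
Let $\mathbb E_k$ denote expectation given $\theta_0,\dots,\theta_k$. Write $y=\theta_k$ and $w_k=\eta^2(b+|y|^2)$.

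**Size of $D_k$.** Since $\nabla\varphi$ is bounded, replacing $\theta_{k+1}$ by $y+\sqrt\eta\,\sigma\xi_{k+1}$ changes $\varphi(\theta_{k+1})$ by at most $C\eta|g(y)|$. Since $\nabla^2\varphi$ and $f$ are bounded, Taylor's formula then gives
$$
|D_k|\le C\eta\,(1+|y|+|\xi_{k+1}|^2). \tag{4}
$$

**Mean of $D_k$.** Treat $y$ as fixed and let $\Delta_s=sg(y)+\sigma B_s$, so that $y+\Delta_\eta$ has the conditional law of $\theta_{k+1}$. Itô's formula for $\varphi(y+\Delta_s)$ and the equation $\mathcal A\varphi=\hat f$ give
$$
\mathbb E_kD_k=\int_0^\eta\mathbb E F(\Delta_s)\,ds,\qquad F(z)=f(y+z)-f(y)-\langle g(y+z)-g(y),\nabla\varphi(y+z)\rangle .
$$
We always have $|F(z)|\le C|z|$, and $\mathbb E|\Delta_s|\le C\eta(\eta^{-1/2}+|y|^2)$ for $s\le\eta$.

If $\nabla^2f$ is bounded, then the boundedness of $\nabla^2g$ and $\nabla^2\varphi$ gives $|F(z)-\ell(z)|\le C|z|^2$, where
$$
\ell(z)=\langle\nabla f(y),z\rangle-\langle\nabla g(y)z,\nabla\varphi(y)\rangle
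$$
is linear with norm at most $C$. In that case
$$
|\mathbb EF(\Delta_s)|\le C|\mathbb E\Delta_s|+C\,\mathbb E|\Delta_s|^2\le C\eta(1+|y|^2).
$$
So for both choices of $b$,
$$
|\mathbb E_kD_k|\le Cw_k. \tag{5}
$$

**Exponential moment.** By (4) and $\eta|y|\le1+w_k$, we have $\mathbb E_k[D_k^2e^{|D_k|}]\le Cw_ke^{Cw_k}$ for small $\eta$. Combining this with (5) and $e^u\le1+u+u^2e^{|u|}$ gives
$$
\mathbb E_ke^{\pm D_k}\le1+Cw_ke^{Cw_k}\le e^{C_1w_k}.
$$
Successive conditioning yields $\mathbb E\exp\sum_{k<m}(\pm D_k-C_1w_k)\le1$. Since $\eta^2\le1/m$, Markov's inequality shows that, with probability at least $1-2e^{-p}$,
$$
\Big|\sum_{k<m}D_k\Big|\le p+C_1b+\frac{C_1}m\sum_{k<m}|\theta_k|^2 .
$$
By Lemma 2 and Jensen's inequality, each of $|\theta_0|^2$, $|\theta_m|^2$ and $\frac1m\sum_{k<m}|\theta_k|^2$ exceeds $p/\gamma$ with probability at most $Ce^{-p}$. As $\varphi$ is Lipschitz, the remainder
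$$
R=\varphi(\theta_m)-\varphi(\theta_0)-\sum_{k<m}D_k
$$
satisfies $|R|\le C(b+p)$ with probability at least $1-Ce^{-p}$.

Finally, summing the definition of $D_k$ gives $\sqrt\eta\,R=\kappa^2S_f-\kappa M_f$, where $\kappa=\eta\sqrt m\in[1-\eta^2,1]$. Thus
$$
S_f-M_f=\sqrt\eta\,R/\kappa+(1-\kappa)S_f .
$$
The last term is $O(\eta^{3/2})$ because $f$ is bounded. ∎

## 4. Proof of the theorem

Realize $\xi_{k+1}$ as $B_{k+1}-B_k$, with $B$ independent of $\theta_0$. Then $M_f$ is the value at time $m$ of the continuous martingale
$$
-\frac1{\sqrt m}\int_0^{\,\cdot}\langle\sigma^{\mathsf T}\nabla\varphi_f(\theta_{\lfloor s\rfloor}),dB_s\rangle ,
$$
whose bracket at time $m$ is $\Pi_\eta(|\sigma^{\mathsf T}\nabla\varphi_f|^2)\le C$.

For $f=h$, (T) gives a standard Brownian motion $\beta$ with $M_h=\beta(Y_\eta)$. For $f=q$, (T) and the reflection principle give $\mathbb P(|M_q|>C\sqrt p)\le2e^{-p}$.

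Let $1\le p\le2\eta^{-1/3}$. Apply Lemma 3 to $h$ with $b=1$, and to $q$ with $b=\eta^{-1/2}$. With probability at least $1-Ce^{-p}$,
$$
|S_h-\beta(Y_\eta)|\le C\sqrt\eta\,p\le C(\eta p)^{1/4}
$$
and
$$
|Y_\eta-v|=\sqrt\eta\,|S_q|\le C\big(\sqrt{\eta p}+\sqrt\eta+\eta p\big)\le C(\eta p)^{1/2}.
$$
So, with $\varepsilon=C_2(\eta p)^{1/4}$ for a large enough constant $C_2\ge1$, the event
$$
G=\big\{|S_h-\beta(Y_\eta)|\le\varepsilon,\ |Y_\eta-v|\le\varepsilon^2\big\}\qquad\text{satisfies}\qquad\mathbb P(G^c)\le Ce^{-p}. \tag{6}
$$

**Part (a).** Take $p=\eta^{-1/3}$. Then $\varepsilon\to0$ and $\mathbb P(G)\to1$. By (6) and the continuity of Brownian paths, $S_h-\beta(v)\to0$ in probability. Since $\beta(v)\sim N(0,v)$, this proves (a).

**Part (b).** If $v=0$, then $\nabla\varphi_h\equiv0$ because $\pi$ has full support. This forces $\hat h=\mathcal A\varphi_h=0$, so $h$ is constant. Hence $v>0$. Replacing $h$ by $h/\sqrt v$ does not change $W_\eta$, so we may assume $v=1$.

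Given $0\le x\le\eta^{-1/6}$, take $p=x^2+\log(1/\eta)$. For small $\eta$ this lies in $[1,2\eta^{-1/3}]$, and
$$
\varepsilon\le C\eta^{1/6}\le\tfrac12,\qquad x\varepsilon\le C .
$$
Split $\beta$ at the deterministic time $s=1-\varepsilon^2$:
$$
Z=\frac{\beta(s)}{\sqrt s},\qquad U=\frac1\varepsilon\max_{0\le u\le2\varepsilon^2}|\beta(s+u)-\beta(s)| .
$$
Then $Z$ is standard normal and **$U$ is independent of $Z$**. By scaling, $U$ has the law of $\max_{0\le u\le2}|\beta(u)|$, which has all exponential moments.

On $G$ we have $s\le Y_\eta\le s+2\varepsilon^2$. Hence $|S_h-\sqrt s\,Z|\le\varepsilon(1+U)$ and $0\le\sqrt{Y_\eta}-\sqrt s\le2\varepsilon^2$. Since $x\varepsilon\le C$, it follows that on $G$
$$
\left|\frac{S_h-x\sqrt{Y_\eta}}{\sqrt s}-(Z-x)\right|\le\delta:=C_3\,\varepsilon(1+U).
$$
So on $G$, the inequality $Z\ge x+\delta$ implies $W_\eta\ge x$, which in turn implies $Z\ge x-\delta$. Because $\delta$ is independent of $Z$,
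$$
\mathbb E\,\bar\Phi(x+\delta)-\mathbb P(G^c)\le\mathbb P(W_\eta\ge x)\le\mathbb E\,\bar\Phi(x-\delta)+\mathbb P(G^c). \tag{7}
$$

For $x\ge0$, the normal density satisfies $\Phi'(x+u)\le e^{x|u|}\Phi'(x)$ and the Mills ratio bound $\Phi'(x)\le(1+x)\bar\Phi(x)$. Therefore
$$
\frac{\mathbb E|\bar\Phi(x\pm\delta)-\bar\Phi(x)|}{\bar\Phi(x)}\le(1+x)\,\mathbb E[\delta e^{x\delta}]\le C(1+x)\varepsilon,
$$
where the last step uses $x\delta\le C(1+U)$. By (6) and the Mills ratio bound,
$$
\frac{\mathbb P(G^c)}{\bar\Phi(x)}\le C(1+x)e^{x^2/2-p}\le C\eta\le C\varepsilon .
$$
Dividing (7) by $\bar\Phi(x)$ now gives
$$
\left|\frac{\mathbb P(W_\eta\ge x)}{\bar\Phi(x)}-1\right|\le C(1+x)\varepsilon .
$$
Since $\varepsilon=C_2\eta^{1/4}(x^2+\log(1/\eta))^{1/4}\le C\eta^{1/6}$, this is (b). ∎

## 5. Two remarks

Both remarks use the following example. Take $d=1$, $\sigma=1$, $g(y)=-y$ and $h=\mathcal A\chi$, where $\chi$ is a nonzero smooth function with compact support. Then $\pi(h)=0$, $\varphi_h=\chi-\pi(\chi)$ and $q=(\chi')^2$.

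**Remark 1 (the scale of the normalizer).** Lemma 5.1 of [1], which is also Lemma 3.3 of [2], is used in both papers in the form
$$
\mathbb P(|Y_\eta-\mathbb EY_\eta|>u)\le2e^{-cu^2/\eta^2},
$$
with $c$ independent of $\eta$. This uniformity fails in general. In the example, $q$ is a nonconstant function in $C_b^2$. Our theorem applied to $q$ shows that $\eta^{-1/2}(Y_\eta-v)$ has a nondegenerate normal limit. So $Y_\eta$ fluctuates on the scale $\eta^{1/2}$ rather than $\eta$. The proof above uses the correct scale and shows that the main theorems of [1] hold nonetheless. It does not decide whether the sharper estimate of [2] holds.

**Remark 2 (dependence on $h$).** The statement in [1] leaves the dependence of the constants on $h$ implicit, but it cannot be avoided. In the example, fix $\eta$ and translate $\chi$ to infinity. Then $S_h=Y_\eta=0$ with probability tending to one.

## References

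Statement numbers for [1] and [2] refer to the arXiv versions.

1. J. Lu, Y. Tan and L. Xu, Central limit theorem and self-normalized Cramér-type moderate deviation for Euler–Maruyama scheme, *Bernoulli* 28 (2022), 937–964. arXiv:2012.04328.
2. X. Fan, H. Hu and L. Xu, Normalized and self-normalized Cramér-type moderate deviations for the Euler–Maruyama scheme for the SDE, *Sci. China Math.* 67 (2024). arXiv:2209.06475.
3. X. Fan and Q.-M. Shao, Cramér's moderate deviations for martingales with applications, *Ann. Inst. Henri Poincaré Probab. Stat.* 60 (2024). arXiv:2204.02562.
4. H. Dai, X. Fan and J. Lu, Self-normalized Cramér-type moderate deviation of stochastic gradient Langevin dynamics, *J. Appl. Probab.* (2026). arXiv:2410.22047.
5. P. Chen, H. Jiang and J. Wang, Central limit theorem and Cramér-type moderate deviations for Milstein scheme, arXiv:2510.03053.
6. J. C. Mattingly, A. M. Stuart and M. V. Tretyakov, Convergence of numerical time-averaging and stationary measures via Poisson equations, *SIAM J. Numer. Anal.* 48 (2010), 552–577.
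7. D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, *Stochastic Anal. Appl.* 8 (1990), 483–509.
8. T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, *Ann. Probab.* 14 (1986), 860–872.
9. A. Eberle, Reflection couplings and contraction rates for diffusions, *Probab. Theory Related Fields* 166 (2016), 851–886.
10. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
11. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
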